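# Uniform models for glued hyperbolic 3-manifolds with unbounded combinatorics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock, Minsky, Namazi and Souto constructed uniform bilipschitz models for large-height gluings of pieces from a finite list, assuming that all subsurface projections are bounded. We show that it suffices to bound the projections to subsurfaces near the boundaries of essential discs and annuli. Some condition of this kind is necessary. We also remove the finiteness of the list of pieces.

## 1. Introduction

### 1.1 Setting and previous results

A *piece* is a compact, oriented, irreducible, atoroidal 3-manifold $M$ that has a boundary component of genus at least 2 and is not an $I$-bundle over a closed surface. Each such component $E$ carries a complete marking $\mu_E$.

A *gluing* is a connected manifold $X$ obtained from finitely or countably many pieces by an orientation-reversing free involution of the union of these components. Boundary tori are deleted. The involution carries a second marking $\nu_E$ to $E$. The *height* at $E$ is the curve complex distance $d_E(\mu_E,\nu_E)$.

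Brock, Minsky, Namazi and Souto [BMNS] say that a gluing has *$R$-bounded combinatorics* if $d_Y(\mu_E,\nu_E)\le R$ for every proper essential subsurface $Y$ of every $E$, and condition (A1) below holds. Their Theorem 8.1 gives uniform bilipschitz models for such gluings when the heights are large and the pieces come from a finite list. They also allow $I$-bundle pieces, which they eliminate by a collapsing lemma. Their manifolds have no short geodesics. They identify bounded combinatorics and the finiteness of the list as the two main restrictions on the theorem.

Several later results go beyond bounded combinatorics.

* Hamenstädt–Viaggi [HV] and Feller–Sisto–Viaggi [FSV1] describe random Heegaard splittings by gluing two hyperbolic handlebodies to part of a Kleinian surface group. The handlebody metrics vary with the splitting and are not described combinatorially.
* Hamenstädt–Jäckel [HJ] hyperbolize Heegaard splittings of large distance without Ricci flow. They obtain a description by two hyperbolic handlebodies when the geodesic between the disc sets has a long segment of bounded combinatorics.
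* Feller–Sisto–Viaggi [FSV2] compute the lengths of sufficiently incompressible curves with large projections.

For incompressible boundary, [BMNS] remarks that uniform models are available from the ending lamination technology; see also the model proposed in [BBCM]. Rees [Re] treats structures on a fixed manifold, with constants locally uniform in the end invariants. To my knowledge, none of these works gives a uniform combinatorial model of a whole gluing when the boundary is compressible and the combinatorics are unbounded.

### 1.2 The theorem

If $E$ is compressible in $M$, let $\mathcal A_E$ be its disc set. Otherwise let $\mathcal A_E$ consist of the boundary curves on $E$ of those essential annuli whose boundary lies on incompressible components of $\partial M$. In the second case $\mathcal A_E$ is empty or has diameter at most 2, by characteristic submanifold theory.

Disc sets in genus $g$ are $k(g)$-quasiconvex [MM]. Put $r=k(g)+2$.

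**Definition.** A marking $\nu$ on $E$ is *$R$-admissible* if:

* **(A1)** when $E$ is compressible, $d_E(\mu_E,\nu)\le d_E(\mathcal A_E,\nu)+R$;
* **(A2)** $d_Y(\mu_E,\nu)\le R$ for those proper essential $Y\subset E$ with $d_E(\partial Y,\mathcal A_E)\le r$.

The radius $r$ depends only on the genus. All other subsurface projections are unrestricted. If $\mathcal A_E$ is empty, every marking is admissible.

**The model.** For each complete marking $m$, choose a hyperbolic metric $\sigma_m$ in which the length of $m$ is bounded in terms of the genus. Fix a Riemannian metric on each piece, with hyperbolic cusps at the tori.

For each identification $e$, let $Q_e$ be the quasi-Fuchsian manifold with conformal boundary $(\sigma_{\mu_E},\sigma_{\nu_E})$. Let $C_e$ be the compact region between its two Epstein surfaces at a fixed universal parameter. This is a bounded thickening of the convex core, and its boundary is canonically parametrized by the conformal boundary. If $E$ is glued to itself, take the quotient by the induced involution.

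The model $\mathbb M_X$ is obtained by inserting the *necks* $C_e$ between the pieces. By [BCM], $C_e$ is uniformly bilipschitz to Minsky's model [Mi] of blocks and tubes for the pair $(\mu_E,\nu_E)$. So $\mathbb M_X$ is combinatorial. Under bounded combinatorics its necks are uniformly bilipschitz to those of [BMNS].

**Theorem A.** *For every piece $M$ and $R\in\mathbb N$ there are constants $D(M,R)$ and $K(M,R)$ with the following property. Let $X$ be a gluing in which each piece $M$ is assigned a number $R_M$. Suppose that, for each $E\subset\partial M$, the marking $\nu_E$ is $R_M$-admissible and the height is at least $D(M,R_M)$.*

*Then $X$ has a complete hyperbolic metric, and there is a homeomorphism $\mathbb M_X\to X$ in the natural isotopy class that is $K(M,R_M)$-bilipschitz on each piece $M$. On each neck, its bilipschitz constant is at most the larger of the constants of the adjacent pieces.*

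For a finite list of pieces and fixed $R$, we get one $D$ and one $K$, as in [BMNS]. The manifolds may now contain any number of arbitrarily short geodesics, and the model includes their Margulis tubes. The theorem also allows infinitely many types of pieces, of unbounded genus, in one gluing.

**Corollary B.** *Let $H$ be a handlebody of genus at least 2 with marking $\mu$, and let $X_f=H\cup_f\overline H$.*

1. *If $f_n\mu$ and $f_n^{-1}\mu$ converge to filling laminations in the Masur domain, then for large $n$ the manifolds $X_{f_n}$ are uniformly bilipschitz to their models.*
2. *Let $f_n$ be a random walk whose finite support generates the mapping class group as a semigroup. For every $\epsilon>0$ there is $K$ such that, for all large $n$, the manifold $X_{f_n}$ is $K$-bilipschitz to its model with probability at least $1-\epsilon$.*

Condition (A2) cannot be omitted. In a Heegaard splitting of large height, twist $\nu$ repeatedly about a disc curve in the base of $\mu$. The manifold does not change, and (A1) persists with a uniform constant. But the twisting curve becomes arbitrarily short in $Q_e$ [Mi], so the diameter of the model tends to infinity.

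The constants are not effective. For finite gluings the hyperbolic metric is unique by Mostow–Prasad rigidity. For infinite gluings with finitely many pairs $(M,R_M)$, it is unique in its bilipschitz class by McMullen's rigidity theorem [Mc]. I do not extend the unconditional uniqueness that [BMNS] proves for infinite gluings.

### 1.3 Method

Near each piece there is either a large projection or a long segment of bounded combinatorics. This dichotomy is used in [HJ].

In the first case we drill a curve and show that its meridian is long, adapting ideas from [FSV2] and [FS]. In the second we cut the manifold and splice nearly isometric collars, as in [NS], [BMNS] and [HV]. The curves and markings involved come from finite lists. This lets us embed each piece with bounded geometry and compare the remainder with the necks, using the bounded image theorem as suggested in [BBCM]. A stability theorem from [HJ] finishes the proof.

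## 2. Conventions and tools

Constants may depend on the piece under discussion and its number $R$. In a neck they may depend on both adjacent pieces. They never depend on the gluing maps. "Large height" has the same dependence. There are countably many pairs $(M,R)$, so enumerating them and taking maxima over initial segments gives constants of the form stated in Theorem A.

A family of smooth embeddings is *bounded* if it is uniformly bilipschitz, its derivatives of each order are uniformly bounded, and the frontiers of its images have collars of uniform width. Epstein surfaces of closed incompressible conformal boundary components are bounded embeddings that cut off product ends; see [Bro].

For a one-sided neck, "the opposite end" refers to its double cover. All our constructions descend from that cover.

We use standard results on Haken manifolds [Wa, Jo] and Kleinian groups, including Thurston's hyperbolization theorem and the ending lamination theorem. We also use the following.

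**(T1) Marking paths** [MM]. The marking graph is locally finite and has finitely many orbits under the mapping class group. Any two markings are joined by a uniform quasigeodesic $(m_i)$ such that
$$d_Y(m_i,m_j)+d_Y(m_j,m_k)\le d_Y(m_i,m_k)+c(g)\qquad(i\le j\le k,\ Y\subseteq E).$$
If its proper projections are bounded, this path is a quasigeodesic in the curve complex. Two markings have $d_Y>c(g)$ for only finitely many $Y$. If every vertex of a curve complex geodesic cuts $Y$, its endpoints have $d_Y\le c(g)$ (*bounded geodesic image*).

**(T2) Compactness** [Th1, Th3, MS, BBCM]. Let $(M,P)$ be a pared manifold with incompressible free boundary. The restrictions of $AH(M,P)$ to the components of the complement of the window are precompact. In particular, the frontier annuli of the characteristic submanifold have bounded length. If $(M,P)$ is acylindrical, then $AH(M,P)$ is compact and the skinning map has bounded image.

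**(T3) Uniform injectivity** [Th1, Theorem 5.7]. For a doubly incompressible pleated surface, the map from the pleating lamination to the projective tangent bundle is uniformly injective on the $\epsilon$-thick part. The constants depend only on $\epsilon$ and the surface.

**(T4) Convergence** [BMNS, Theorem 3.1]. Let $\rho_n:\pi_1E\to\mathrm{PSL}_2\mathbb C$ have discrete images, with each nontrivial element killed for only finitely many $n$. Suppose a fixed pants decomposition has bounded $\rho_n$-length, as do curves $\alpha_n$ converging to a filling lamination. Then, up to conjugacy, a subsequence converges to a discrete faithful representation.

**(T5) Distance** [BB2, §7]. In a Kleinian surface group, consider two loops of length at most $L$ representing simple curves. Their distance tends to infinity with the curve complex distance, uniformly for fixed $L$ and genus.

**(T6) Filling** [Ma, Theorem 1.2], [BB1]. Fix $J>1$ and small $\epsilon>0$. In a geometrically finite manifold without rank one cusps, any slope of sufficiently large normalized length can be filled without changing the conformal boundary. The natural identification is realized by a $J$-bilipschitz diffeomorphism outside the corresponding $\epsilon$-thin components.

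**(T7) Tubes** [BCM, Lemma 8.5]. Consider two Margulis tubes with radii bounded below and longitudes of bounded length. A bilipschitz map of their boundaries that preserves meridians and the foliations by geodesic longitudes extends to a uniformly bilipschitz map of the tubes.

**(T8) Stability** [HJ, Theorem 2, with $\alpha=\frac12$, $\Lambda=1$, $\delta=\frac14$, $b=\frac54$, $\eta=3$]. There are universal $\epsilon_1,C$ as follows. Let $\theta$ be a complete finite-volume metric on an orientable 3-manifold, with $|\sec+1|\le\epsilon\le\epsilon_1$ and $|\nabla\mathrm{Ric}|\le1$. Write $h(x)$ for the distance to the thick part. Suppose that, at every $x$,
$$|\sec+1|,\ |\nabla\mathrm{Rm}|,\ |\nabla^2\mathrm{Rm}|\le\epsilon e^{-3h(x)},\qquad e^{\frac54h(x)}\int e^{-\frac74d(x,y)}|\mathrm{Ric}+2\theta|^2\,dy\le\epsilon^2 .$$
Then there is a hyperbolic metric within $C\sqrt\epsilon$ of $\theta$ in $C^2$.

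Write $\mu=\mu_E$ and $\tau(\nu)=\sup_{x\in\mathcal A_E}(x|\nu)_\mu$, using the Gromov product. Put $\tau=0$ if $\mathcal A_E$ is empty. By quasiconvexity, (A1) is equivalent to an upper bound on $\tau(\nu)$. For incompressible $E$, the function $\tau$ is bounded.

**Lemma 1.** *There is $c=c(M)$ such that, if $(\nu|\nu')_\mu\ge\tau(\nu)+c$, then $\tau(\nu')\le\tau(\nu)+c$ and $d_Y(\nu,\nu')\le c$ for every $Y$ occurring in (A2).*

*Proof.* Let $\delta$ be the hyperbolicity constant. If $z\in[\nu,\nu']$, then $(z|\nu)_\mu\ge(\nu|\nu')_\mu$. Hyperbolicity gives $(x|z)_\mu\le\tau(\nu)+\delta$ for all $x\in\mathcal A_E$. Therefore
$$d_E(x,z)\ge d_E(\mu,z)-(x|z)_\mu\ge c-\delta .$$
For large $c$, bounded geodesic image applies. ∎

**Lemma 2.** *Let $N^0$ be a hyperbolic manifold with some cusp neighbourhoods removed. Let $j,j':\Sigma\to N^0$ be bounded, properly homotopic, essential two-sided embeddings of a fixed compact surface. Assume that its components have negative Euler characteristic and that no two are parallel. Then $j'=\phi\circ j$, where $\phi$ is a bounded diffeomorphism isotopic to the identity and supported within bounded distance of $j(\Sigma)$.*

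*Proof.* The points moved at most $L$ by each generator of a nonelementary torsion-free Kleinian group form a set of diameter bounded in terms of $L$. So the equivariant lifts of $j$ and $j'$ are a bounded distance apart.

Given a sequence of examples, pass to a geometric limit. Components that move apart are treated separately. The limiting embeddings are properly homotopic, so by [Wa] they differ by a compactly supported ambient isotopy. Transfer this isotopy to the sequence, and correct the remaining small error in a tubular neighbourhood. Thus every sequence has a subsequence with uniform bounds. ∎

We also use the following smoothing procedure. Mollify a $J$-bilipschitz map between hyperbolic manifolds equivariantly in the universal covers. If $J$ is close to 1, the result has bounded derivatives and is $C^5$-close to a local isometry. It therefore nearly preserves the displacement function of a group element, near the level set where that function has a given value $\epsilon_0$. A small push makes it preserve this level set exactly.

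## 3. Gates and blocks

Until §8 the gluing $X$ is finite. Regard it as a union of pieces and necks. A *gate* on $E\subset\partial M$ is one of the following.

* A *drilling gate* is a curve $\gamma$ with $d_E(\gamma,\mathcal A_E)\ge3$. We remove a tubular neighbourhood of $\gamma$ from $X$. The piece and the neck then meet along $W$, the complement in $E$ of an annulus about $\gamma$.
* A *cutting gate* is a pair of markings $(m^-,m^+)$ with $d_E(m^+,\mathcal A_E)\ge3$. We separate the piece from the neck along $E$. On the piece side we declare the base of $m^+$ parabolic. On the neck side we prescribe the conformal structure $\sigma_{m^-}$.

Choose a gate on every $E$, with gates at opposite ends of a neck at distance at least 3. The components of the resulting manifold are called *blocks*.

**Lemma 3.**

1. *Choose gates on some components of $\partial M$, including all the compressible ones. Let $P$ consist of the tori and of annuli about the curves $\gamma$ and the bases of the $m^+$. Then $(M,P)$ is pared with incompressible free boundary. No essential annulus of $(M,P)$ meets a component carrying a gate.*
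2. *Each block has a geometrically finite structure with the prescribed data and no other rank one cusps. Two distinct lifts of components of the surfaces $W$ have trivial common stabilizer unless they meet the same lift of a drilled torus. In that case the common stabilizer is the corresponding conjugate of $\langle\gamma\rangle$.*

*Proof.* (1) A compressing disc of the free boundary would put a gate within distance 1 of a disc set.

Let $A$ be an embedded incompressible annulus that is not boundary parallel and whose boundary misses the core curves of $P$. Suppose it meets a compressible component $E$. Choose a compressing disc for $E$ meeting $A$ minimally. Either it misses $A$, or an outermost arc boundary-compresses $A$ to a compressing disc that misses $A$. In both cases the gate is within distance 2 of $\mathcal A_E$, a contradiction.

So $\partial A$ lies on incompressible components. If one of them, $E$, has a gate, then $\partial A\cap E\subset\mathcal A_E$ gives a contradiction again. The annulus theorem reduces singular annuli to this case.

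(2) By (1), the pared pieces are acylindrical. In a neck, no annulus joins the surfaces $W$ at opposite ends, since the gates have distance at least 3. An annulus from one end to itself is homotopic into that end.

Consider the Bass–Serre tree of the block split along the surfaces $W$. An element fixing two edges fixes the path between them. Applying the preceding facts at each vertex of this path gives the assertion about stabilizers. It follows that the block is irreducible, that its rank two abelian subgroups are peripheral, and that it is pared. Apply Thurston's hyperbolization theorem and Ahlfors–Bers theory. ∎

We drill the model too. Let $Q_e^\circ$ be the geometrically finite structure on the neck minus its drilling curves, with the same conformal boundary as $Q_e$. Each drilled curve is pushed slightly in from its end. Its surface $W$ cuts off an outer collar $E\times I$, which plays the role of the piece. Lemma 3(2) holds for $Q_e^\circ$ with the same proof.

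The cusp neighbourhood of a parabolic curve is the region where it has displacement at most $\epsilon_0$. For an original torus, use a fixed primitive curve on it. We take $\epsilon_0$ small, depending only on the genus of the surface containing the curve.

The cusp neighbourhoods are then disjoint, and those of rank two lie in the convex core. Indeed, normalize the curve to be $z\mapsto z+1$. A large round disc in the domain of discontinuity would make the curve very short on the conformal boundary. But it is homotopic only into conformal boundary components of its own neck, and these are uniformly thick.

To *truncate* a block or $Q_e^\circ$, remove the cusp neighbourhoods, the ends beyond the Epstein surfaces, and the ends beyond the totally geodesic boundary pants. Corners are rounded.

## 4. Large projections give long meridians

Let $\gamma\subset E$ be a drilling gate in $N$, which is a block or some $Q_e^\circ$. Normalize its cusp so that $\gamma$ acts by $z\mapsto z+1$ and the meridian by $z\mapsto z+\omega$.

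**Lemma 4.** *The shortest nonzero vector of $\mathbb Z+\omega\mathbb Z$ has length at least $1/C(g)$. Moreover, let $\alpha,\beta$ be curves on $E$ crossing $\gamma$ such that:*

* *$\beta$, pushed into the neck, has length at most $\ell$ in $N$;*
* *on the piece side, either $E$ is incompressible and $\alpha$ has length at most $\ell$, or $\alpha$ is a disc curve with least intersection number with $\gamma$.*

*If $Y$ is the annulus about $\gamma$, or $\gamma\subset\partial Y$, then*
$$d_Y(\alpha,\beta)\le C(g,\ell)(1+|\omega|).$$

*Proof.* All constants in this proof depend only on $g$ and $\ell$, and those in Steps 1 and 2 depend only on $g$.

Regard $W$ as a punctured surface with ends 1 and 2. An *$i$-arc* is an essential simple arc starting at end $i$. Fix lifts $\widetilde W_1,\widetilde W_2$ with these ends at $\infty$, adjacent on the piece side.

Identify $\partial\widetilde W_i\setminus\{\infty\}$ with $\mathbb R$ so that $\gamma$ acts by adding 1. A lift of an $i$-arc $a$ runs from $\infty$ to a point $p\in\mathbb R$, which corresponds to a parabolic fixed point $\xi(p)\in\mathbb C$. The number $u(a)=\xi(p)-p$ does not depend on the lift.

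By Lemma 3, two distinct lifts of $W$ share at most one cusp. So distinct $i$-arcs give distinct points $\xi(p)$ modulo $\mathbb Z+\omega\mathbb Z$. By Shimizu's lemma, the translates of the horoball of height 1 have disjoint interiors.

**Step 1: short arcs.** Call a finite-area hyperbolic metric $\sigma$ on $W$ *dominating* if the inclusion is homotopic to a 1-Lipschitz map $f:(W,\sigma)\to N$. Call an arc *short* if its length outside the horocycles of length 1 is less than $L_0(g)$. By the area bound, we can choose $L_0$ so that short $i$-arcs always exist. Two short arcs for the same metric have bounded intersection number.

Use upper half-plane coordinates for $\sigma$ on $\widetilde W_i$, and let $x(p)$ be the coordinate of $p$. The function $x(p)-p$ has oscillation at most 1, by monotonicity and periodicity.

The points $\widetilde f(x,1)$ have height bounded below, since $\gamma$ moves them at most 1. Their height is bounded above, since some nonperipheral element moves them a bounded distance and the horoballs are disjoint. Their horizontal coordinate $z(x)$ is therefore uniformly Lipschitz, and $z(x)-x$ is periodic.

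If $a$ is short, the horoball at $\xi(p)$ is within bounded distance of $\widetilde f(x(p),1)$. So it has definite Euclidean diameter, and $|\xi(p)-z(x(p))|\le C$. If $f$ is pleated along $a$, then $\xi(p)=z(x(p))$. Two facts follow.

* **(a)** By disjointness of horoballs, at most $C(1+|\omega|)$ $i$-arcs are short for some dominating metric. The lattice has no vector shorter than $1/C$.
* **(b)** For a fixed $f$, the values of $u$ on short $i$-arcs and on pleating $i$-arcs differ by at most $C$.

**Step 2: interpolation.** Any two surfaces pleated along ideal triangulations are joined by a path of dominating metrics. It suffices to prove this for a flip.

Penner's $\lambda$-lengths of the edges of a pleated triangulation equal their $\lambda$-lengths in $N$. For a quadrilateral with sides $a,b,c,d$ and diagonals $e,e'$, Ptolemy's inequality gives
$$\lambda_e\lambda_{e'}\le\lambda_a\lambda_c+\lambda_b\lambda_d .$$
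Increase the coordinate of $e$ from $\lambda_e$ to $(\lambda_a\lambda_c+\lambda_b\lambda_d)/\lambda_{e'}$. This joins the two pleated metrics, and both diagonals remain at least as long as in $N$.

In the hyperboloid model, $\cosh d(x,y)$ for points on the sides is a nonnegative combination of the squares of the six $\lambda$-lengths. So the map on the boundary of the quadrilateral stays 1-Lipschitz. It extends inside by the Kirszbraun–Valentine theorem.

Shortness is an open condition. Hence short $i$-arcs on any two such pleated surfaces are joined by a chain of $i$-arcs in which consecutive terms are short for a common dominating metric. After deleting repetitions, (a) bounds the length of the chain by $C(1+|\omega|)$.

**Step 3: the arcs of $\alpha$.** Let $k=i(\alpha,\gamma)$. Pleat $W$ along an ideal triangulation containing the arcs of $\alpha\cap W$. Work in the cover of $N$ corresponding to the image of $\pi_1E$ on the piece side. By Lemma 3, this pleated surface is doubly incompressible there.

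A lift of $\alpha$ passes through pairwise distinct lifts of components of $W$, cyclically if $\alpha$ bounds a disc. For incompressible $E$, this holds because $\alpha$ and $\gamma$ are in minimal position. In the disc case, a repetition would give a loop, essential in $E$ and trivial in $M$, with fewer than $k$ crossings of $\gamma$. The loop theorem would produce from it, by cut and paste, a disc curve with fewer than $k$ crossings.

Let $v_j$ be the successive cusp points of this lift. In the disc case, span the geodesics $v_jv_{j+1}$ by a pleated ideal polygon. Otherwise cone them to a fixed point of $\alpha$ and divide by $\langle\alpha\rangle$. In both cases we get a hyperbolic surface of area at most $k\pi$ with $k$ infinite sides. In the second case it also has a cusp or a closed geodesic boundary of length at most $\ell$.

Fix $\epsilon$ so that short arcs lie in the $2\epsilon$-thick part, apart from their vertical ends. By (T3), there is $\delta>0$ such that a point on a side coming from the $\epsilon$-thick part of $W$ is more than $2\delta$ from every other side, in the universal cover of the spanning surface. Otherwise the two sides would map to nearly tangent geodesics. They would then be close on $W$. Since the thick part of $W$ maps to a definite thick part of the cover, they would lie on the same lift of $W$.

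Among these thick points, those within $2\delta$ of the closed boundary have total length at most $2\ell$. The others have disjoint inward normal segments of length $\delta$, so they have total length at most $k\pi/\delta$.

At least $k/2$ arcs of $\alpha\cap W$ have an end at $i$. One of them therefore has bounded length in the thick part. We conclude:

* **(c)** For each $i$, some $i$-arc of $\alpha$ has bounded intersection number with the short arcs of this pleated surface.

**Step 4: a crossing of $\alpha$.** View $v_{j-1}$ and $v_{j+1}$ from $v_j=\infty$, with its horoball at height 1. Suppose their Euclidean distance is at least $A>4$ for every $j$.

The change of viewpoint between consecutive cusps has the form $z\mapsto\kappa/z$ with $|\kappa|\le1$, up to translations. By induction on $n$, the point $v_{j\pm n}$ is within distance 1 of $v_{j\pm1}$, as seen from $v_j$.

So $\alpha$ is loxodromic, and its axis crosses the horoball in a segment of length at least $2\operatorname{arccosh}((A-2)/2)$. The translates of this segment are disjoint, so its length is at most $\ell$. This bounds $A$. Hence:

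* **(d)** At some crossing of $\alpha$ with $\gamma$, the adjacent arcs have endpoints $p_1,p_2$ with $|\xi(p_1)-\xi(p_2)|\le C$.

**Step 5: conclusion.** Steps 3 and 4 also apply to $\beta$ on the neck side. There the lift adjacent to $\widetilde W_1$ is $\widetilde W_2\pm\omega$. So (d) gives endpoints $q_1,q_2$ with $|\xi(q_1)-\xi(q_2)|\le|\omega|+C$.

If $Y$ is not an annulus, it contains some end $i$, and every $i$-arc projects to $Y$. Step 2 and (c) give the required bound.

For the annulus, Step 2 and (b) show that the values of $u$ on the $i$-arcs of $\alpha$ and of $\beta$ differ by at most $C(1+|\omega|)$. Thus
$$|(p_1-p_2)-(q_1-q_2)|\le C(1+|\omega|).$$
The left side is the relative twisting $d_\gamma(\alpha,\beta)$, up to a bounded additive error. ∎

## 5. Splicing along a segment of bounded combinatorics

Suppose a hyperbolic metric has been modified on a compact set $Z$. With $\iota=\min(1,\inf_Z\mathrm{inj})$, define its *defect* by
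$$\operatorname{def}(Z)=\iota^{-4}(1+\operatorname{vol}Z)\sup_Z\big(|\sec+1|+|\nabla\mathrm{Rm}|+|\nabla^2\mathrm{Rm}|\big).$$

**Lemma 5.** *Fix $M,E,R$, a finite set $\mathcal F$ of curves on $E$, and $\ell,B,\eta>0$. There is $T$ with the following property. Let $(m_i)$ be a path as in (T1), of length at least $2T$, from $\mu_E$ to an $R$-admissible $\nu$. Suppose that $d_Y(m_0,m_{2T})<B$ for all proper $Y$. Then there is a cutting gate $(m_{T-s},m_{T+s})$, depending only on $m_0,\dots,m_{2T}$, for which the following holds.*

*Let $N^-$ and $N^+$ be any blocks on the piece side and neck side of this gate. Suppose that some $\alpha\in\mathcal F$ has length at most $\ell$ in $N^-$. Suppose also that some $\beta$ with $d_E(\beta,\nu)\le d_E(m_{2T},\nu)$ has length at most $\ell$ in $N^+$.*

*Then the truncated blocks have bounded product collars $U^\pm$ at this gate. They can be overlapped along a product region $Z$, restoring the original gluing, and their metrics interpolated with $\operatorname{def}(Z)\le\eta$. The $2\operatorname{diam}(U^\pm)$-neighbourhood of $U^\pm$ lies in a larger product collar.*

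*Proof.* We prove that $U^\pm$ can be taken nearly isometric to reference collars depending only on the initial segment. For fixed $T$ there are finitely many initial segments, so this gives boundedness after smoothing.

Suppose the statement fails along a sequence $T\to\infty$. Apply mapping classes and pass to a subsequence so that, for each $i\in\mathbb Z$, the marking $m_{T+i}$ is eventually a constant $\bar m_i$. By (T1), $(\bar m_i)$ is a quasigeodesic in the curve complex. Its endpoints are distinct filling laminations $\lambda^\pm$.

The hypotheses give $\alpha_T\to\lambda^-$ and $\beta_T\to\lambda^+$. Also
$$d_E(m_i,\mathcal A_E)\ge d_E(m_0,m_i)-\tau(\nu)-c .\tag{1}$$
So, for fixed $s$ and large $T$, the proposed pair is a cutting gate.

**Reference collars.** Let $Q_\infty$ be the doubly degenerate manifold with ending laminations $\lambda^-$ below and $\lambda^+$ above. Define two singly degenerate manifolds:

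* $Q_s^-$ has $\lambda^-$ below and the base of $\bar m_s$ parabolic above.
* $Q_s^+$ has conformal boundary $\sigma_{\bar m_{-s}}$ below and $\lambda^+$ above.

By the double limit, covering and ending lamination theorems, both converge strongly to $Q_\infty$ as $s\to\infty$.

Fix a compact product core $Z\subset Q_\infty$ and a cutoff function across it. Choose $s$ so that a unit neighbourhood of $Z$ embeds in both truncated manifolds $Q_s^\pm$, so nearly isometrically that interpolation has defect less than $\eta/2$. Choose compact product collars $U^\pm$ of their boundaries containing these images.

To reach a contradiction, it suffices to show that for this $s$ the truncated blocks $N_T^\pm$ converge geometrically, with their markings, to the truncated $Q_s^\pm$.

**Algebraic convergence.** Let $\rho_T$ be the representation of $\pi_1E$ on either side. On the neck side it is faithful. On the piece side, suppose a fixed nontrivial element is killed infinitely often. The loop theorem then gives disc curves from a fixed finite set, contradicting (1). By (T4), a subsequence converges to a discrete faithful $\rho$.

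Let $\phi_T:\mathbb H^2\to\widehat{\mathbb C}$ uniformize a component of the conformal boundary at the gate. These univalent maps are equivariant for a fixed Fuchsian group. They omit three points that converge to distinct limits, so they subconverge. Equivariance makes the limit $\phi$ nonconstant, hence univalent. Its image is a component of the domain of discontinuity $\Omega(\rho)$. So $\rho$ has the prescribed conformal boundary, on the prescribed side.

The relevant lamination $\lambda^\pm$ is not realizable for $\rho$. Otherwise a Hausdorff limit of the curves $\alpha_T$ or $\beta_T$ would be realizable too [CEG]. A nearly straight train track carrying it would persist for $\rho_T$, forcing the lengths of those curves to infinity. Thus $\lambda^\pm$ is the ending lamination of the other end, and $\rho$ uniformizes $Q_s^\pm$.

**Geometric convergence.** Let $h=\lim h_T$ with $h_T\in\pi_1N_T^\pm$. The set $\Omega(\rho)$ is dense in the sphere, and it is the union of the translates of the images of the maps $\phi$. After composing $h$ with elements of $\rho(\pi_1E)$, we therefore have $h\phi(x)=\phi'(y)$ for two such maps.

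Hurwitz's theorem gives $h_T\phi_T(x)=\phi'_T(y_T)$ with $y_T\to y$. So the two maps uniformize the same boundary component, and $h_T=\rho_T(a_T)$ for elements $a_T$ of the fixed Fuchsian group with $a_Tx=y_T$. The $a_T$ are eventually constant. Hence the geometric limit is $Q_s^\pm$.

No other cusp neighbourhood or truncation surface stays at bounded distance. It would give a parabolic or a disc of discontinuity in the limit, and these all come from the gate. So the truncations converge too.

The resulting boundary marking is correct on each conformal boundary component. It cannot differ by a nontrivial multitwist about the parabolic curves, since that would change the conjugacy class of $\rho_T$. This is the required contradiction. ∎

Collars at different gates are disjoint. If two met, the one of smaller diameter would lie in the larger product collar around the other. That product collar contains only one boundary component.

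## 6. Bounded cores

Let $V$ be a piece in a block $N$, or an outer collar in $N=Q_e^\circ$. Let $N^0$ be $N$ truncated at the cusps and ends adjacent to $V$.

Write $\partial V=W\cup P\cup F$. Here $W$ is the union of the surfaces at the drilling gates, $P$ consists of the drilled annuli and the tori, and $F$ consists of the remaining closed surfaces. Assume that $F$ has a bounded parametrization and collar, supplied by Lemma 5 or by Epstein surfaces.

For a component of $W$, its *skinning surface* is the conformal boundary of its cover on the side facing $V$.

**Lemma 6.** *Suppose the gates of $V$ come from a fixed finite list. Then the skinning surfaces lie in a compact subset of Teichmüller space. The inclusion of $V$ is isotopic to a bounded embedding $j:V\to N^0$ with $j^{-1}(\partial N^0)=P\cup F$, which agrees with the given parametrization on $F$.*

*Proof.* If $V$ is a piece, Lemma 3 and (T2) give precompactness of the representations of $\pi_1V$ and of the skinning surfaces.

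If $V$ is a collar, the representations lie in the closure of a fixed Bers slice, which is compact. The disc covering a skinning surface contains the disc covering the conformal boundary at $F$. The Schwarz lemma then bounds the length of each curve on the skinning surface. This proves the first assertion.

For the second, take any sequence $N_n$ with the same gates on $V$. Pass to a subsequence so that the representations $\rho_n$ of $\pi_1V$ converge to $\rho$, and $(N_n,N_n^0)$ converges geometrically to $(G,G^0)$. Let $\kappa_n$ be the approximating maps. Choose $f:V\to G^0$ inducing $\rho$, taking $P$ into the cusp boundaries, and equal to the limiting parametrization on $F$.

**Embedding $W$ in the limit.** Homotope $f|W$ to have least area, with free boundary. We use the theory of Freedman–Hass–Scott [FHS, §§2, 5–7] in its PL form [JR]. Minimizers exist if we choose the triangulation so fine near infinity that only finitely many essential edge loops have any given length.

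The lifts to the universal cover are embedded. We show that any two are disjoint.

Suppose first that their common stabilizer is trivial or cyclic peripheral. Their intersection is compact modulo this stabilizer. In the quotient it can consist only of inessential circles, inessential arcs, and circles parallel to a common boundary component. The exchange arguments for least area surfaces exclude each of these.

Otherwise $h\rho(a)h^{-1}=\rho(b)$, where $h\in\pi_1G$ relates the two lifts and $a$ is nonperipheral in a component $W_0$ of $W$. Write $h=\lim h_n$. By discreteness, $h_n\rho_n(a)h_n^{-1}=\rho_n(b)$ for large $n$. Lemma 3 shows that both lifts belong to $W_0$ and that $h_n\in\rho_n(\pi_1W_0)$. So $h$ lies in the geometric limit $\Gamma$ of these surface groups.

Consider the boundary of the 1-neighbourhood of the convex core of $\rho_n(\pi_1W_0)$, on the skinning side. It is embedded with a uniform collar. By Sullivan's theorem it is uniformly bilipschitz to the skinning surface. The first assertion shows that these marked surfaces subconverge to an embedding in $\mathbb H^3/\Gamma$ inducing $\rho|\pi_1W_0$.

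So the lift of $f|W_0$ to the cover of $G^0$ corresponding to $\Gamma$ is homotopic to an embedding. By [FHS, Theorem 5.1], it is embedded or double covers a one-sided surface.

The second alternative would give an element of $\Gamma$ normalizing $\rho(\pi_1W_0)$ but not belonging to it. Write this element as $\lim\rho_n(c_n)$. Conjugation by $c_n$ is eventually constant on generators, so $c_n$ is eventually constant, a contradiction. Hence the two lifts are disjoint, and $f|W$ is an embedding. We take it to be smooth.

**Embedding $V$.** For large $n$, the map $\kappa_nf|W$ is an embedding homotopic to the standard one. By [Wa], it extends to an embedding $j_n:V\to N_n^0$ in the standard isotopy class, which we take equal to $\kappa_nf$ on $F$.

The images of the fundamental groups of the components of $W\cup F$ have trivial centralizers. So the straight-line homotopy from $j_n$ to $\kappa_nf$ is constant on $W\cup F$. It keeps $P$ in the cusp neighbourhoods. Therefore $\kappa_nf$ has degree one over the interior of $j_n(V)$ and degree zero outside $j_n(V)$.

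It follows that $j_n(V)=\kappa_n(V_\infty)$, where $V_\infty$ is the fixed compact submanifold over which $f$ has degree one.

The homeomorphisms $\kappa_n^{-1}j_n:V\to V_\infty$ agree on $W\cup F$, and they lie in finitely many pared isotopy classes. For a piece, this holds because an acylindrical pared manifold has finite mapping class group [Jo]. For a collar, the class is determined on $F$.

Pass to a subsequence on which the class is constant, and choose one smooth representative $j_\infty$. Then $\kappa_nj_\infty$, corrected slightly on $F$, is the required bounded embedding. ∎

## 7. Proof of Theorem A for finite gluings

Let $n_M$ be the number of non-toral boundary components of $M$. Put $\eta_M=\eta_0/n_M$, where $\eta_0$ is a small universal constant fixed in Step 5.

### Step 1: choosing the gates

For each $E$ we choose, in order, a finite set of curves $\mathcal F_E$ and constants $\ell_E$, $B_E$, $T_E$.

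We always take $\ell_E$ to be at least twice the bound on the length of a marking $m$ in $\sigma_m$. By Bers' inequality, it then bounds the lengths of the curves of $m$ whenever $\sigma_m$ is an incompressible conformal boundary component.

The constant $B_E$ is specified in Step 2. It depends only on $M,R_M,\mathcal F_E,\ell_E$ and $\eta_M$. The constant $T_E$ then comes from Lemma 5, with $\eta=\eta_M$.

Follow a marking path from $\mu_E$ to $\nu_E$ for $2T_E$ steps.

* Suppose $d_Y(m_0,m_{2T_E})\ge B_E$ for some proper $Y$. Choose a component $\gamma$ of $\partial Y$. By (T1), $d_Y(\mu_E,\nu_E)\ge B_E-c(g)$, which we require to exceed $R_M$. So (A2) gives $d_E(\partial Y,\mathcal A_E)>r$, and $\gamma$ is a drilling gate.
* Otherwise use the cutting gate of Lemma 5.

By (T1), the gate belongs to a finite list independent of the gluing.

First do this for the compressible components, with $\mathcal F_E$ consisting of one disc curve. Their gates define finitely many pared manifolds $(M,P)$ as in Lemma 3(1).

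Now let $E$ be incompressible. If it meets the characteristic submanifold of such an $(M,P)$, then it contains a boundary curve of a frontier annulus, because $M$ is not an $I$-bundle. This curve belongs to $\mathcal A_E$ by Lemma 3, and it has bounded length by (T2). If $E$ misses the characteristic submanifold, (T2) bounds the lengths of all curves of $\mu_E$.

Let $\mathcal F_E$ contain these finitely many curves, and let $\ell_E$ exceed these bounds. Then choose the gates on the incompressible components as above.

### Step 2: a nearly hyperbolic metric

The opposite gate of the neck at $E$ supplies a curve $\beta$ of length at most $\ell_E$: its drilled curve, or a curve of its marking $m^-$. This curve is within bounded distance of $\nu_E$. For large heights, Lemma 5 therefore applies at every cutting gate.

At a drilling gate, choose $\alpha$ as follows.

* If $E$ is incompressible, Step 1 supplies $\alpha\in\mathcal F_E$ of length at most $\ell_E$ that crosses $\gamma$.
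* If $E$ is compressible, take a disc curve meeting $\gamma$ minimally. Since $d_E(\partial Y,\mathcal A_E)>r$, quasiconvexity and bounded geodesic image bound the diameter of the projection of the whole disc set to $Y$.

In both cases $d_Y(\alpha,\mu_E)$ is bounded in terms of $M$ and $\mathcal F_E$. For large heights, bounded geodesic image also gives $d_Y(\beta,\nu_E)\le c(g)$. Lemma 4 yields
$$|\omega|\ge (B_E-c)/C-1,\tag{2}$$
where $c$ and $C$ depend only on $M,\mathcal F_E,\ell_E$. In particular, they do not depend on $B_E$ or $T_E$.

The same estimate holds in $Q_e^\circ$. There we take $\alpha$ in $\mu_E$, and take $\beta$ to be the opposite drilled curve or a curve of $\nu_E$. The normalized length of the meridian is at least $|\omega|^{1/2}$. So, for large $B_E$, (T6) applies to these cusps with $J$ and $\epsilon$ small enough for the smoothing procedure of §2.

In the block, write the cusp metric as $dt^2+e^{-2t}(dx^2+dy^2)$ for $t\ge0$, with $x$ along the meridian. Let $L=\pi e^\varrho$ be the length of the meridian at $t=0$. The metric
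$$dt^2+4e^{-2\varrho}\big(\sinh^2(\varrho-t)\,dx^2+\cosh^2(\varrho-t)\,dy^2\big),\qquad 0\le t\le\varrho,$$
is a smooth hyperbolic tube with this meridian.

On $0\le t\le1$, the two metrics differ by $O(L^{-2})$ in $C^4$. This region has volume $O(L)$, and its injectivity radius is bounded below in terms of $g$ by Lemma 4. Interpolating there gives defect at most $C(g)/L$. By (2), we can choose $B_E$ so that this is at most $\eta_M$.

Fill all the drilling gates in this way and splice all the cutting gates. We obtain a complete finite-volume metric $\theta$ on $X$. It is hyperbolic outside disjoint compact regions, one for each gate, and each region belonging to $M$ has defect at most $\eta_M$.

### Step 3: separating the cores

Apply Lemma 6 to every piece, obtaining embeddings $j_M$. We claim that, for large heights, their images are disjoint and lie in the truncated blocks.

Extend the surfaces $j_M(W)$ vertically into their cusps, and lift them to properly embedded planes in $\mathbb H^3$. These planes correspond to the edges of the Bass–Serre tree of the block. Planes coming from one $j_M$ are disjoint.

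Every point of a surface $j_M(W)$ lies on a bounded loop representing its curve $\gamma$. By (T5), applied in the cover corresponding to a neck, planes at opposite ends of a lifted neck are far apart.

So planes that are consecutive along a path in the tree are disjoint. Disjoint planes are nested in the same way as their limit circles. By induction along the path, all the planes are disjoint.

The same argument applies to the cusp neighbourhoods and the removed ends. The planes next to such a region miss it, by Lemma 6 or (T5), and they separate it from all further planes. This proves the claim.

By [Wa], the complement of the cores in the truncated blocks consists of copies $S_e$ of the necks. In the same way, the truncated $Q_e^\circ$ consists of bounded outer collars and a copy $S_e'$ of the neck.

### Step 4: comparison with the model

The regions $S_e$ and $S_e'$ lift isometrically to the covers $N_e$ and $N_e'$ corresponding to the neck. These covers are geometrically finite, with the same parabolic curves. Their conformal boundaries are a bounded Teichmüller distance apart:

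* At a drilling gate they are skinning surfaces, controlled by Lemma 6.
* At a cutting gate they are $\sigma_{m^-}$ and $\sigma_{\mu_E}$, and $m^-$ comes from a finite list.

Divide the quasiconformal deformation between them into a bounded number of small steps. Each step is realized by a nearly isometric map [Mc, Appendix B]. Smoothing as in §2 gives a bounded diffeomorphism between the complements of the cusp neighbourhoods in $N_e'$ and $N_e$.

By Lemma 2, we can adjust it at each end to match the parametrized surfaces $W$, or the Epstein surfaces. By (T5), the adjustments at the two ends have disjoint supports. This gives a bounded diffeomorphism $S_e'\to S_e$.

Identify each piece, with its outer collars attached, with the piece itself by a fixed diffeomorphism. The maps $j_M$ then extend the maps $S_e'\to S_e$ over the pieces.

The assembled map is in the natural isotopy class. To see this, first isotope it to the identity on the pieces. On a neck it is then the identity on $W$ and isotopic to the identity on $E$. So it has no twist in the remaining annulus, and it is isotopic to the identity relative to $W$. In particular, it preserves meridians.

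It remains to undo the truncations. By (T6), smoothing and Lemma 2, the truncated $Q_e^\circ$ is boundedly diffeomorphic to $C_e$ minus round tubes, respecting the Epstein parametrizations. By Lemma 5, the truncated blocks, reglued at the cutting gates, are boundedly diffeomorphic to $(X,\theta)$ minus the filling tubes and cusps. So we have a bounded map $\mathbb M_X\to(X,\theta)$ defined outside these tubes and the cusps.

The boundary tori of the tubes may be long, but their longitudes $\gamma$ have length about $\epsilon_0$. Cut such a torus along geodesic longitudes with large bounded spacing, or along a single longitude if the torus is small. Their images lie in disjoint bounded annuli, so a bounded isotopy straightens them.

On each complementary annulus the map belongs to a precompact family. It is therefore boundedly isotopic, relative to the boundary, to a map preserving the foliation by longitudes. Absorb these isotopies in a collar. The tubes are within bounded distance of the concentric Margulis tubes, so (T7) extends the map over them.

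The original cusp tori have bounded geometry. Isotope the map on each of them to an affine map, and extend it as a product over the cusp.

We now have a homeomorphism $\mathbb M_X\to(X,\theta)$ with the bilipschitz bounds claimed in Theorem A. These bounds are independent of the heights.

### Step 5: perturbation

Let $Z_M$ be the union of the modified regions at the gates of $M$. It lies within bounded distance of the image of $M$ and its filling tubes.

By Step 4 and (T5), we can increase the height thresholds so that each neck $e$, between pieces $M$ and $M'$, contains a separating layer that misses all the modified regions and has width $w_e$ with
$$e^{-w_e/4}\le\frac1{2n_Mn_{M'}}.$$
Given $x\in X$, choose $Z_{M_0}$ nearest to $x$. Then $d(x,Z_M)\ge\frac12d(Z_{M_0},Z_M)$. Summing over paths in the gluing graph gives
$$\sum_Me^{-d(x,Z_M)/2}\le\sum_{k\ge0}2^{-k}=2.\tag{3}$$

For small $\eta_0$, the curvature of $\theta$ lies in $[-1.1,-0.9]$. Displacement decreases exponentially with depth in a thin component. So the distance $h$ to the thick part satisfies
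$$e^{3h(y)}\le C\min(1,\operatorname{inj}y)^{-4},$$
with $C$ universal. By the definition of the defect, the pointwise hypotheses of (T8) hold with $\epsilon=C\eta_0$.

Since $h(x)\le h(y)+d(x,y)$, inequality (3) gives
$$e^{\frac54h(x)}\int e^{-\frac74d(x,y)}|\mathrm{Ric}+2\theta|^2\,dy\le C\sum_Mn_M\eta_M^2\,e^{-d(x,Z_M)/2}\le2C\eta_0^2 .$$
The constant $C$ is again universal. For sufficiently small $\eta_0$, (T8) gives a hyperbolic metric that is 2-bilipschitz to $\theta$. This proves Theorem A for finite gluings. ∎

## 8. Infinite gluings and the corollary

Let $X$ be an infinite gluing. Exhaust it by finite connected subgluings $X_n$.

For each unglued surface $E$ of $X_n$, choose a base curve $\beta$ of $\nu_E$. Glue $E$ to its copy in the mirror image $\overline{X_n}$ by a high power of the Dehn twist about $\beta$. Call the resulting finite gluing $X_n^*$.

The new incoming markings are $\nu'=\mathrm{Tw}_\beta^{\pm k}\mu_E$. By bounded geodesic image, a geodesic from $\mu_E$ to $\nu'$ passes within distance 1 of $\beta$. So both $(\nu_E|\nu')_{\mu_E}$ and the new height are at least $d_E(\mu_E,\nu_E)-c$. For large heights, Lemma 1 shows that $\nu'$ is $R'$-admissible, where $R'$ depends only on $(M,R_M)$.

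Choose $D(M,R_M)$ large enough for this and for the finite case with $R'$, for both $M$ and its mirror image. Then each $X_n^*$ is hyperbolic and has a model map with local bilipschitz bounds independent of $n$.

Base these manifolds in a fixed piece. By Arzelà–Ascoli, a subsequence of the model maps converges to an embedding of $\mathbb M_X$ into a complete hyperbolic manifold, with the same local bounds.

By Step 5, every neck has hyperbolic width at least 1. So each ball about the basepoint lies in the image of a finite union of pieces and necks that does not depend on $n$. The limiting embedding is therefore onto. Pulling back the hyperbolic structure completes the proof of Theorem A. ∎

*Proof of Corollary B.* A filling lamination $\lambda$ lies in the Masur domain exactly when it is not a limit of disc curves in the boundary of the curve complex [BMNS, §2]. In that case $\tau$ is bounded on a neighbourhood of $\lambda$.

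Choose a marking $\nu$ in this neighbourhood with $(\nu|\lambda)_\mu$ large. Like every marking, it is $R$-admissible for some $R$. By Lemma 1, all markings sufficiently close to $\lambda$ are $R'$-admissible for one $R'$. Their heights tend to infinity as they approach $\lambda$. Theorem A now gives (1).

For (2), Maher [Mah] shows that $f_n\mu$ almost surely converges to a filling lamination outside the limit set of the disc set. The same holds for the reflected walk, whose $n$th step has the law of $f_n^{-1}$. So there is $R$ such that, for large $n$, both incoming markings are $R$-admissible and have height at least $D(H,R)$ with probability at least $1-\epsilon$. ∎
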